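# A Poincaré–Bendixson theorem for translation lines on closed surfaces of any genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koropecki and Passeggi proved that a translation line of an orientation-preserving homeomorphism of the sphere either accumulates on a fixed point or spirals towards an attractor. We extend this to all closed oriented surfaces and all isotopy classes. Exactly one new behaviour appears: the line, and every orbit in its limit set, follows an oriented minimal lamination without closed leaves, at bounded distance and linear speed.

## 1. Introduction

Surfaces are connected and oriented, and homeomorphisms preserve orientation. A *translation line* of $f:S\to S$ is the image $\Gamma$ of a continuous injection $\gamma:\mathbb R\to S$ with $f\gamma(t)=\gamma(t+1)$. It may accumulate on itself. Put $\omega(\Gamma)=\bigcap_t\overline{\gamma[t,\infty)}$.

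We say that $\Gamma$ *spirals* if it lies in a component $U$ of $S\setminus\omega(\Gamma)$ and, in the prime end compactification of $U$, tends to a boundary circle that is an attractor and contains no fixed point. On the sphere, this says that the filled $\omega$-limit set is a rotational attractor disjoint from $\Gamma$.

### Previous results

Koropecki and Passeggi [KP, Theorem A] proved that on the sphere either $\omega(\Gamma)$ contains a fixed point or $\Gamma$ spirals. Boroński, Činč and Liu [BCL] showed that the limit set of a spiralling line can be a Lakes of Wada continuum.

In positive genus this dichotomy fails, already for irrational translations of the torus. To my knowledge no replacement was known, even on the torus. The closest results are these:

- The Cartwright–Littlewood theorem holds in any genus [CL, MN], but describes only the dynamics on prime ends.
- Oliveira and Contreras [OC] study accumulation of saddle branches, assuming preservation of area and nondegenerate fixed points.
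- García-Sassi, Guihéneuf and Lessa [GGL], and Guihéneuf and Tal [GT], study tracking geodesics, minimal laminations and bounded deviations. They assume that $f$ is isotopic to the identity and start from ergodic measures of positive rotation speed.

We assume nothing about smoothness, invariant measures or the isotopy class.

### The new result

An *irrational lamination* is an oriented linear foliation of irrational slope on a flat torus, or a continuously oriented minimal geodesic lamination without closed leaves on a hyperbolic surface.

A map $x$ from $\mathbb Z$ or $[0,\infty)$ to the universal cover *$C$-follows* an oriented unit-speed geodesic $m$ if, for some real function $\tau$,
$$d\big(x(t),m(\tau(t))\big)\le C,\qquad n/C-C\le\tau(t+n)-\tau(t)\le Cn$$
for all $t$ and all integers $n\ge1$.

**Theorem 1.** *Let $\Gamma$ be a translation line of a homeomorphism $f$ of a closed surface $S$, and let $K=\omega(\Gamma)$. Let $\tilde\gamma$ be a lift of $\gamma$ to the universal cover, and $F$ the lift of $f$ preserving it. One of the following holds.*

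**(i)** *$K$ contains a fixed point.*

**(ii)** *$\Gamma$ is embedded and spirals.*

**(iii)** *$S$ has positive genus, and there are an irrational lamination of $S$ and a constant $C$ such that:*

- *(a) $\tilde\gamma|_{[0,\infty)}$ $C$-follows a lifted leaf;*
- *(b) every point of $K$ has a lift whose full $F$-orbit $C$-follows a lifted leaf;*
- *(c) $K$ contains no periodic point;*
- *(d) $F$ commutes with two deck transformations whose homology classes have nonzero intersection number.*

Every irrational lamination occurs in (iii): extend its unit tangent field to a Lipschitz vector field and take the time-one map. In genus zero, Theorem 1 is [KP, Theorem A]. We obtain a new proof of it, using only preliminary lemmas from [KP].

**Corollary 2.** *The dichotomy "(i) or (ii)" holds on every closed surface in each of these cases:*

- *$K$ contains a periodic point;*
- *$f$ is isotopic to a pseudo-Anosov map;*
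- *the intersection form vanishes on the $f_*$-fixed part of $H_1(S;\mathbb Z)$, as it does for every torus homeomorphism not isotopic to the identity.*

*If in addition $f$ is nonwandering, then $K$ contains a fixed point.*

Indeed, each hypothesis contradicts (c) or (d), and spiralling produces wandering open sets. Theorem 1 also shows that a minimal torus homeomorphism with a translation line is isotopic to the identity and has uniformly bounded deviations from an irrational direction.

**Plan.** Sections 3–7 treat the case $\Gamma\cap K=\emptyset$. If (i) and (ii) fail, we show that $K$ is also the limit set of a backward ray. In the universal cover, lifts of each ray then confine lifts of the other, which produces the lamination. Section 8 removes the assumption $\Gamma\cap K=\emptyset$.

## 2. Standard tools

A *forward ray* is a positive half of a translation line, and a *backward ray* is a forward ray of $f^{-1}$. We write $\lim R$ for the limit set of a ray $R$. *Sinks* and *sources* are attracting and repelling fixed points. Each statement about rays has a time-reversed version.

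**(R)** A forward ray disjoint from a repeller is disjoint from a neighbourhood of it.

To see this, take a neighbourhood $W$ with $f^{-1}W\subset W$ that misses the first fundamental arc.

### Prime ends

Let $K$ be an invariant continuum without fixed points in a closed Riemann surface, and $U$ an invariant complementary component. Then $U$ has finite type. Its prime end compactification $\hat U$ is a compact bordered Riemann surface, to which $f$ extends. A *cap* is a half-disc cut off by a crosscut. For (P1)–(P3) see [Ma].

**(P1)** An arc in $U$ landing at a point of $K$ lands at a prime end, and that prime end determines the point. So no arc lands at a fixed prime end.

**(P2)** Each prime end has a basis of caps $A_k$ whose crosscuts $c_k$ have diameters tending to $0$ in $S$. We call $(c_k)$ its *chain*.

**(P3)** Connected subsets of $U$ whose diameters tend to $0$ in $S$ also have diameters tending to $0$ in $\hat U$.

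**(P4)** Every fixed prime end is a sink or a source in $\hat U$.

For discs in any closed surface, (P4) is the Cartwright–Littlewood theorem [MN, §3; KP, §2.7]. In general, replace a compact core of $U$ by one disc for each end, and extend $f$ over these discs.

Thus fixed prime ends are finite in number and alternate in type. Each sink is the limit of some forward ray. A *wall* is an open interval between consecutive fixed prime ends. Its *wall points* are the points of $K$ at which arcs ending in that interval land.

**(P5)** A forward ray $R\subset U$ with $\lim R\subset K$ converges in $\hat U$ to an attractor $E$, which is either a sink or a boundary circle without fixed points. In the circle case, $R$ meets every arc landing on $E$ at arbitrarily large times, and $\lim R$ depends only on $E$.

Indeed, $R$ tends to one boundary circle. If that circle has fixed points, the limit set of $R$ in it is an invariant continuum containing no source, by (R), so it is a sink. Otherwise apply the Rotational Attractor Lemma and its spiralling conclusion [KP, §3.4], whose proof takes place in a collar of the circle.

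**(P6)** If $R$ converges to a sink $a$, the distance from $R(t)$ to the wall points of the two walls at $a$ tends to $0$.

For this, apply (P1) and (P3) to a shortest segment from $R(t)$ to $K$.

### Brouwer theory

Let $F$ be a fixed-point-free homeomorphism of the plane, and $D$ a closed disc with $FD\cap D=\emptyset$. We use the following facts [Fr; KP, §2.9].

**(B1)** Every orbit leaves every compact set.

**(B2)** The discs $F^nD$ are pairwise disjoint.

**(B3)** If a translation line meets $D$ at times $t<t'$ and not in between, then $t'-t<1$.

### Hyperbolic surfaces

Let $M=\tilde M/G$ be a compact hyperbolic surface with nonempty geodesic boundary. Then $\bar M=\tilde M\cup\partial G$ is a closed disc, whose boundary circle we denote by $\mathbb S$. Any lift $F$ of a homeomorphism extends to $\bar M$.

We use the *convergence property*: any sequence of distinct $g_k\in G$ has a subsequence, and points $\zeta,\xi\in\partial G$, such that $g_k\to\zeta$ locally uniformly off $\xi$, and $g_k^{-1}\to\xi$ locally uniformly off $\zeta$.

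**(N)** The group $H=\{g\in G:gF=Fg\}$ is finitely generated [Ge]. Every fixed point of $F$ in $\partial G\setminus\partial H$ is a sink or a source in $\bar M$.

The second assertion goes back to Nielsen; see [GJLL, Proposition 1.1]. The attraction proved there for the automorphism of $G$ is superlinear, so it passes to $F$, which is at bounded distance from that automorphism. Note also that if $F$ fixes $\xi\in\partial G$, then the stabilizer of $\xi$ lies in $H$.

The structure theory of geodesic laminations [CB, Chapter 4] gives two further facts.

**(L1)** The closure of a simple, recurrent, nonclosed geodesic is a minimal lamination without closed leaves.

**(L2)** Let $\rho$ be a geodesic ray from $\partial\tilde M$ with pairwise disjoint translates, whose endpoint $\xi$ has trivial stabilizer. Then $\xi$ has a neighbourhood $W$ with the following property. On either side of $\xi$, there are translates of $\rho$ with one end arbitrarily near $\xi$ on that side and the other end outside $W$.

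For (L2), the projection of $\rho$ accumulates on a minimal lamination having one or two lifted leaves ending at $\xi$. The outermost such leaf on either side is approximated from that side by other leaves, hence by translates of $\rho$.

## 3. A ray that does not spiral has a backward companion

**Lemma 3.** *Let $L\subset K$ be invariant continua without fixed points, and $U\subset V$ invariant components of $S\setminus K$ and $S\setminus L$. Let $e$ be a fixed prime end of $U$. Suppose its chain converges in $\hat V$ to a compact set $E\subset\partial\hat V$ that has a neighbourhood $W$ with $W\cap V\cap K=\emptyset$.*

*Then the small caps at $e$ are caps of $V$, and $e$ and its two walls are identified with a fixed prime end of $V$ and its two walls. The chain of either adjacent fixed prime end of $U$ converges in $\hat V$ to the corresponding adjacent fixed prime end of $V$.*

*Proof.* Let $k$ be large. An endpoint of $c_k$ lying in $V$ would lie in $W\cap K$. So $c_k$ is a crosscut of $V$. By (P3), it cuts off from $V$ a region $A_k'\subset W$ of small diameter in $\hat V$.

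This region misses $K$ and borders on $c_k$, so it is a component of $U\setminus c_k$. It eventually misses any given point of $U$. Hence $A_k'=A_k$.

By Carathéodory's theorem, the identity of $A_k$ extends to a homeomorphism between its closures in $\hat U$ and $\hat V$. Iteration extends this identification to the basin of $e$, which includes both walls.

The crosscuts in the chain of an adjacent fixed prime end have one end on such a wall, tending to the far end of that wall. Now (P3) gives the last assertion. ∎

**Proposition 4.** *Let $R$ be a forward ray disjoint from $K=\lim R$, where $K$ has no fixed point. Suppose $R$ converges to a sink $a\in\partial\hat U$. Then every backward ray converging to a source adjacent to $a$ has limit set $K$.*

*Proof.* Let $r_1,r_2$ be the adjacent sources, possibly equal. Take backward rays $R_i\to r_i$, and put $L_i=\lim R_i\subset K$. Let $V_i\supset U$ be the corresponding component of $S\setminus L_i$.

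By (P5), $R_i$ converges in $\hat V_i$ to a repeller $E_i$. The chain of $r_i$ meets $R_i$ at times tending to infinity, so by (P3) it also converges to $E_i$. By (R) applied to $R\subset V_i$, a neighbourhood of $E_i$ misses $K$.

Lemma 3 now shows that the wall points of the walls at $r_i$ belong to $L_i$. By (P6),
$$K=L_1\cup L_2.$$

Lemma 3 also shows that the chain of $a$ converges to a sink $a_1\in\partial\hat V_1$. By (R) applied to the backward ray $R_2\subset V_1$, a neighbourhood of $a_1$ misses $L_2$, and hence misses $K$.

A second application of Lemma 3 identifies the caps at $a$ with caps at $a_1$. Therefore $R$ leaves every compact subset of $V_1$, and $K\subset L_1$. ∎

## 4. Channels

A *channel* consists of the following data.

- A compact surface $M$ with $\chi(M)<0$, and a homeomorphism $f$ without interior fixed points.
- Disjoint invariant curves $R^u$ and $R^s$. Each consists of a fixed boundary point, its *base*, and an interior translation line of $f$ (respectively $f^{-1}$) issuing from it. The bases lie on different boundary circles.
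- A continuum $K=\lim R^u=\lim R^s\subset\operatorname{int}M$, disjoint from both curves, such that $R^u$ and $R^s$ converge to the sink $a$ and the source $r$ at the two ends of a wall $I$.

**Lemma 5.** *Suppose that $\Gamma$ is disjoint from $K=\omega(\Gamma)$ and does not spiral, and that $K$ has no fixed point. Then we obtain a channel with the same $K$, in which $R^u$ is a tail of $\Gamma$, by two operations: composing $f$ with a homeomorphism homotopic to the identity relative to a neighbourhood of $K$, and blowing up finitely many fixed points into boundary circles.*

*Proof.* Use (P5) and Proposition 4 to obtain a backward ray with limit set $K$. Pass to tails lying in disjoint caps.

The rays are properly embedded in $U$. By Schoenflies, there is a chart around $\gamma[0,2]$ in which the forward ray is the real axis and $\gamma(t)=t$. Choose a homeomorphism $k$ supported in this chart and preserving the axis, such that
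$$k(t+1)=2t\ \ (0\le t\le1),\qquad k(t)=t\ \ (t\ge2),\qquad kf(z)=2z\ \text{ near }0.$$
For $kf$, the curve $\gamma[0,\infty)$ is an invariant branch of a linear source. Treat the backward ray in the same way, and create one more linear source away from both curves and $K$.

The remaining fixed points form a compact set disjoint from $K$ and the curves. In a small neighbourhood of that set, approximate the map by a diffeomorphism [Mu], and perturb it to have nondegenerate fixed points. Replace every fixed point by its circle of directions. There are at least three such circles, so $\chi(M)<0$. ∎

These modifications do not affect conclusion (iii).

### Notation

Give $M$ a hyperbolic metric with geodesic boundary, and let $\tilde K$ be the preimage of $K$ in $\tilde M$. Lift a half-disc neighbourhood of $\bar I$ in the prime end compactification. This selects lifts $u,s$ of $R^u,R^s$.

Let $F$ be the lift of $f$ preserving $u$. It preserves the lifted wall, and therefore $s$. It has no fixed point in the plane $\operatorname{int}\tilde M$. Let $p$ be the base of $u$.

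The curves $gu$ and $gs$, for $g\in G$, are the *unstable* and *stable lifts*. They are pairwise disjoint, and each of the two families accumulates on all of $\tilde K$.

The *crosscuts* and *wall points of $u$* are the selected lifts of the chain of $a$ and of the wall points of its two walls. After discarding finitely many terms of the chain, the corresponding caps and crosscuts meet no lift other than $u$. We use the same terms for the other lifts.

A *test disc* is a closed topological disc $D\subset\operatorname{int}\tilde M$ whose interior meets $\tilde K$ and which satisfies $FD\cap D=\emptyset$. It is a *crossing disc for $u$* if its interior contains the closure of a crosscut of $u$. All sufficiently small crosscuts lie in crossing discs.

**Lemma 6 (traps).** *Let $c$ be a crosscut of $u$ whose closure lies in the interior of a test disc. There are a path $\lambda$ and a union $O$ of components of $\bar M\setminus\lambda$ such that:*

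1. *$\lambda$ consists of two initial segments of stable lifts, joined by a path $\sigma$ in any prescribed neighbourhood of $\bar c$;*
2. *$O$ contains a tail of $u$;*
3. *$O\cap\mathbb S$ is the open arc between the ends of $\lambda$ that does not contain $p$, and is empty if those ends coincide.*

*Given a wall point $w$ of $u$, we can also arrange that $O$ contains an iterate of $w$.*

*Proof.* We first show that the endpoints of $c$ are not in $\bar u$. Let $t_0$ be the last time at which $u$ meets $c$. Thicken the subarc of $\bar c$ from $u(t_0)$ to an endpoint into a closed disc that lies in the test disc and misses $u[t_0+1,t_0+3]$. If $u$ accumulated on that endpoint, this disc would contradict (B3).

Choose small discs around the two endpoints, disjoint from $u$. Each meets a stable lift. Prolong $\bar c$ inside these discs to such lifts, and follow the lifts to their bases. This defines $\sigma$ and $\lambda$.

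Let $O$ be the set of points joined to $p$ by a path having odd intersection number with $\lambda$. The curve $u$ meets $\lambda$ only along $c$. It starts outside the cap of $c$ and ends inside it. This proves (1)–(3).

For the last assertion, join $u$ to $w$ by an arc in the lifted basin of $a$. A large iterate of this arc lies in the cap, starts after time $t_0$, and has closure disjoint from $\bar c$. Choose the two small discs to miss it. ∎

## 5. Channels for which $F$ commutes with $G$

In this section we assume $H=G$. Then $F$ has bounded displacement, fixes $\partial G$ pointwise, and preserves every stable and unstable lift.

For a test disc $D$, let $B^u(D)$ and $B^s(D)$ be the sets of bases of the unstable and stable lifts meeting $D$. They are nonempty, and unchanged when $D$ is replaced by $FD$. The next lemma is a form of the 4-branches lemma of [KP, §3.1].

**Lemma 7.** *The sets $B^u(D)$ and $B^s(D)$ lie in disjoint intervals of $\mathbb S$. Let $J^u(D)$ and $J^s(D)$ be the smallest such intervals.*

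*Every $y\in\operatorname{int}J^s(D)$ has a neighbourhood $\Omega^+$ in $\bar M$ such that $F^n\Omega^+\cap D=\emptyset$ for all $n\ge1$. Moreover, every $x\in\operatorname{int}J^u(D)$ has a neighbourhood $\Omega^-$ such that $F^n\Omega^+\cap\Omega^-=\emptyset$ for all $n\geq1$.*

*Proof.* A *leg* is the initial segment of a lift up to its first point in $D$. Join two unstable legs inside $D$ to form an arc $\lambda^u$, and two stable legs to form an arc $\lambda^s$.

For $n\ge1$, $F^n$ maps a stable leg to a proper initial segment of itself, which misses $D$. The same holds for $F^{-n}$ and unstable legs. Together with (B2), this shows that $F^n\lambda^s$ misses $D$ and every unstable leg.

Since $F^n\lambda^s$ has the same ends as $\lambda^s$, no pair of stable bases separates a pair of unstable bases. This gives the intervals.

Now choose the stable bases on either side of $y$, and the unstable ones on either side of $x$. Take for $\Omega^+$ and $\Omega^-$ the half-discs cut off by $\lambda^s$ and $\lambda^u$ around $y$ and $x$. ∎

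For $z\in\tilde K$ and $*\in\{u,s\}$, put
$$\Lambda^*(z)=\bigcap\overline{B^*(D)},$$
where $D$ ranges over the test discs with $z\in\operatorname{int}D$. These sets are nonempty, and $\Lambda^*(Fz)=\Lambda^*(z)$. We say that $z$ is *pinched at $\zeta$* if $\zeta\in\overline{J^u(D)}\cap\overline{J^s(D)}$ for all those $D$.

**Lemma 8.** *If $z$ is pinched at $\zeta$, then $\zeta$ is the attracting fixed point $T^+$ of some $T\in G\setminus\{1\}$. Moreover, no $F$-invariant continuum in $\bar M\setminus\{T^+,T^-\}$ meets both arcs of $\mathbb S\setminus\{T^+,T^-\}$.*

*Proof.* Every $F^nz$ is pinched at $\zeta$. By compactness of $K$ and (B1), there are a test disc $D$, distinct $g_i\in G$, and $n_i\to\infty$ with $F^{n_i}z\in g_i\operatorname{int}D$.

Each $g_i^{-1}\zeta$ is an endpoint of $J^u(D)$, so we may assume these points coincide. The stabilizer of $\zeta$ is therefore an infinite cyclic group $\langle T\rangle$, and $g_i\in\langle T\rangle g_1$. So a subsequence of the orbit of $z$ tends to $T^+$ or $T^-$, say $T^+$. The other case is symmetric.

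A continuum as in the statement would put $T^+$ and $T^-$ in distinct complementary components $Y^+$ and $Y^-$, both $F$-invariant. For every $m$, the orbit of $z$ enters the invariant open set $T^mY^+$. Hence $T^{-m}z\in Y^+$ for every $m$. This contradicts $T^{-m}z\to T^-\in Y^-$. ∎

We also need a linking observation.

**(X)** Let $v,v'$ be distinct lifts with bases $b,b'$. Suppose $v$ accumulates at $y\in\mathbb S\setminus\overline{v'}$, and $v'$ accumulates at $y'\in\mathbb S\setminus\bar v$. Then $\{b,y\}$ does not separate $\{b',y'\}$.

Indeed, initial segments of $v$ and $v'$ can be prolonged to disjoint paths ending at $y$ and $y'$.

**Lemma 9.** *We have $\bar u\cap\mathbb S=\{p,\xi\}$, where $\xi\in\partial G$ has trivial stabilizer. Every wall point $w$ of $u$ satisfies $\Lambda^s(w)=\{\xi\}$. Every crossing disc $D$ for $u$ satisfies $\xi\in\operatorname{int}J^s(D)$.*

*Proof.* For an unstable lift $v$, let $L_v\subset\partial G$ be its set of limit points at infinity. By (B1), every interior orbit in $v$ accumulates on $L_v$.

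**Step 1.** We establish three facts for a crossing disc $D$ for $u$.

(1) *$L_u\subset\operatorname{int}J^s(D)$, and $\Lambda^s(w)\subset\overline{J^s(D)}$ for every wall point $w$ of $u$.*

Take a trap with $\sigma\subset D$. Its ends lie in $B^s(D)$, and $p\in B^u(D)$. Since its ends are not in $\partial G$, we get $L_u\subset O\cap\mathbb S\subset\operatorname{int}J^s(D)$.

A stable lift meeting $O$ either has its base in $O$, or meets $\lambda$ and therefore meets $D$. In both cases its base is in $J^s(D)$. Choosing $O$ to contain an iterate of $w$ proves the second inclusion.

(2) *An unstable lift $v$ with $L_v\subset\operatorname{int}J^s(D)$ meets $D$ only at bounded times.*

Otherwise $F^{n_i}x_i\in D$, where $n_i\to\infty$ and $x_i\to x$ in a fundamental arc of $v$. Some iterate $F^jx$ lies in a neighbourhood $\Omega^+$ given by Lemma 7. So does $F^jx_i$ for large $i$, which contradicts that lemma.

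(3) *If in addition $v\ne u$ and $L_v\cap L_u\neq\emptyset$, then the base of $v$ lies in $J^s(D)$.*

By (2), $v\cap D$ is compact. It misses the closed crosscut, so we can choose the trap disjoint from $v$. Since $v$ enters $O$, it lies entirely in $O$.

**Step 2.** Let $(c_k)$ be the crosscuts of $u$. Pass to a subsequence and choose $g_k\in G$ with $g_kc_k\to z\in\tilde K$. Every test disc around $z$ is eventually a crossing disc for $g_ku$. By (1) and (2), we may assume that the $g_k$ are distinct. Pass to a further subsequence with $g_k\to\zeta$ and $g_k^{-1}\to\xi$.

We claim that $z$ is not pinched at $\zeta$. Suppose it is, and write $\zeta=T^+$. Fix a test disc $D$ around $z$. The bases $g_kp\in J^u(D)$ tend to $\zeta$ from one side.

Identify the arc of $\mathbb S\setminus\{T^\pm\}$ on that side with $\mathbb R$, so that $Tx=x+1$. For large $k$, the lift $v=g_ku$ and its base $b$ satisfy
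$$[b-1,\infty)\subset J^u(D),\qquad L_v\subset\operatorname{int}J^s(D),\qquad T^+\notin\operatorname{int}J^s(D).$$
There are three cases.

- Suppose $T^-\in L_v$. The interval $\operatorname{int}J^s(D)$ contains $T^-$ but not $T^+$, so $T^{-1}$ maps it into itself. Fact (3), applied to $v$ and $T^{-1}v$, gives $b-1\in J^s(D)$. This is false.
- Suppose $T^-\notin L_v$ and $L_v$ meets the other arc. Then $\bar v$ contradicts Lemma 8.
- Otherwise $L_v$ is a compact subset of $(-\infty,b-1)$. The points $\min L_v<\max L_v+1<b<b+1$ contradict (X) for $v$ and $Tv$.

This proves the claim.

**Step 3.** Since $g_kp\to\zeta$, we have $\zeta\in\overline{J^u(D)}$ for every test disc $D$ around $z$. So for one of them $\zeta\notin\overline{J^s(D)}$. The discs $D_k=g_k^{-1}D$ are crossing discs for $u$, and $\overline{J^s(D_k)}\to\xi$. By (1), $L_u=\Lambda^s(w)=\{\xi\}$.

If some $g\ne1$ fixed $\xi$, then (3) would give $gp\in J^s(D_k)$ for all large $k$. This is impossible. ∎

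By symmetry, $s$ has a unique limit point $\eta$ at infinity. It has trivial stabilizer, and $\Lambda^u(w)=\{\eta\}$ for every wall point $w$ of $s$.

Let $\rho$ be the geodesic ray from $p$ to $\xi$. By (X), its translates are pairwise disjoint.

**Proposition 10.** *We have $\eta\ne\xi$. Let $\ell$ be the oriented geodesic from $\eta$ to $\xi$.*

1. *$\ell$ is a limit of translates of $\rho$.*
2. *The points $\xi,\eta$ have neighbourhoods $\Omega^+,\Omega^-$ with $F^n\Omega^+\cap\Omega^-=\emptyset$ for all $n\geq1$.*
3. *The closure $\mathcal L$ of $G\ell$ is the lift of an irrational lamination.*
4. *For some $C$, a tail of $u$ $C$-follows $\ell$, and every orbit in $\tilde K$ $C$-follows a leaf of $\mathcal L$.*

*Proof.* (1) Let $D$ be a crossing disc for $u$, and $w$ the endpoint on the lifted wall $I$ of a crosscut inside it. Then $\Lambda^s(w)=\{\xi\}$ and $\Lambda^u(w)=\{\eta\}$. Since $\xi\in\operatorname{int}J^s(D)$ and $\eta\in\overline{J^u(D)}$, these points are distinct.

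Choose $g_iu(t_i)\to w$ with $t_i\to\infty$. Then $g_ip\to\eta$. By (P6), wall points of $g_iu$ also tend to $w$. By Lemma 9, for any test disc $D'$ around $w$, eventually $g_i\xi\in\overline{B^s(D')}$. Thus $g_i\xi\to\xi$, and $g_i\rho\to\ell$.

(2) By (1), no translates of $\ell$ or $\rho$ cross one another. We may assume that the points $g_ip\in J^u(D)$ approach $\eta$ from one side of $\ell$. By noncrossing and triviality of the stabilizers, $g_i\xi$ and then $g_i\eta$ lie strictly on that side.

Since $g_ip\to\eta$ and $g_i\xi\to\xi\neq\eta$, the convergence property gives $g_i\eta\to\eta$. So for large $i$ we have $g_i\eta\in\operatorname{int}J^u(D)$ and $g_i\xi\in\operatorname{int}J^s(D)$. Apply Lemma 7 to $g_i^{-1}D$.

(3) The ray $\rho$ is asymptotic to $\ell$, so (1) shows that the projection of $\ell$ is recurrent. It is simple and nonclosed. By (L1), its closure is minimal and has no closed leaf.

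If $\mathcal L$ contained some leaf with both orientations, then by minimality it would contain the reverse of $\ell$. By (1), some $g$ would satisfy $gp\in\Omega^+$ and $g\xi\in\Omega^-$. An orbit in $gu$ would then pass from $\Omega^+$ to $\Omega^-$, contrary to (2).

(4) We proceed in three steps.

*Bounded distance.* Suppose that $d(u(t_i),\rho)\to\infty$. After passing to a subsequence, choose $g_i$ such that $g_iu(t_i)\to z\in\tilde K$ and $g_i\rho$ converges to a point $\zeta$.

For every test disc $D$ around $z$, eventually $g_ip\in J^u(D)$. By (P6) and Lemma 9, also $g_i\xi\in\overline{J^s(D)}$. Hence $z$ is pinched at $\zeta$.

We may take the $g_i$ distinct, so the points $g_ip$ and $g_i\xi$ are all distinct. They approach $\zeta$ from opposite sides, because the two intervals are disjoint. For large $i$, the continuum $g_i\bar u$ contradicts Lemma 8. So $u$ stays within some distance $C_0$ of $\ell$.

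*Bounded backtracking.* For a leaf $m$, let $\tau_m$ be the arclength coordinate of the nearest-point projection to $m$. There is a length $l_1$ with the following property. Whenever $m'(0)$ is close enough to $\ell'(0)$, the $C_0$-neighbourhoods of $m[l_1,\infty)$ and $m(-\infty,-l_1]$ lie in $\Omega^+$ and $\Omega^-$ respectively.

By minimality, every leaf segment of some fixed length $l_2$ contains a translate of such a tangent vector. Put $C_1=2l_1+l_2$. By (2), if $x$ and $F^nx$ are within $C_0$ of a leaf $m$ and $n\ge0$, then
$$\tau_m(F^nx)\ge\tau_m(x)-C_1.$$

*Speed.* The union of $K$ and a tail of $R^u$ is a compact forward-invariant subset of $\operatorname{int}M$. By (B1) and compactness, there is $n_0$ such that every point of its preimage moves a distance greater than $2C_0+C_1+1$ at some time at most $n_0$.

For a point on the tail of $u$, bounded backtracking forces this motion to increase $\tau_\ell$ by at least $1$. Therefore
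$$\tau_\ell(F^nx)-\tau_\ell(x)\ge n/n_0-1-C_1.$$
Bounded displacement gives the upper estimate. So the tail of $u$ follows $\ell$.

Finally, write any $z\in\tilde K$ as $\lim g_iu(t_i)$ with $t_i\to\infty$. Along a subsequence, $g_i\ell\to m\in\mathcal L$. Since $F^nz=\lim g_iu(t_i+n)$ for all $n\in\mathbb Z$, the estimates pass to the limit. ∎

## 6. Reduction to the commuting case

Now consider an arbitrary channel. The group $H$ is finitely generated. It contains the stabilizers of the boundary lines through the bases of $u$ and $s$, so it is not cyclic.

The components $J$ of $\mathbb S\setminus\partial H$ fall into finitely many $H$-orbits. Each has an infinite cyclic stabilizer commuting with $F|_J$. By comparing translation numbers, there is at most one $h$ in this stabilizer for which $hF$ has a fixed point in $J$. By residual finiteness, choose a normal subgroup $H'$ of finite index in $H$ containing none of the nontrivial such $h$.

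The quotient
$$N=(\bar M\setminus\partial H)/H'$$
is a compact bordered Riemann surface containing $\tilde M/H'$. Let $\pi:\tilde M/H'\to M$ be the covering. Denote the images of $F,u,s$ by $f_N,u_N,s_N$, and put $K_N=\lim u_N$. Each point of $K_N$ lies in $\pi^{-1}K$ or comes from $\partial G$.

The map $f_N$ has no interior fixed point. By the choice of $H'$, its boundary fixed points come from fixed points of $F$. By (N) and (R), the fixed points in $K_N$ are finitely many sinks.

**Lemma 11.** *Either $u$ converges to a sink of $F$ in $\partial G\setminus\partial H$, or attaching collars to some boundary circles of $N$ gives a surface $M^*$ on which $(f_N,K_N,u_N,s_N)$ is a channel. In the second case the selected lift commutes with $\pi_1M^*=H'$.*

*Proof.* Assume that the first alternative fails, so $K_N$ is not a single point. Extend $f_N$ to the double $2N$ by symmetry.

**Step 1: removing the sinks.** The dynamics on the punctured basin of a sink is conjugate to $(\theta,t)\mapsto(\theta+\alpha,t+1)$, for any $\alpha$. We may therefore replace each sink in $K_N$ by an attracting closed disc carrying an irrational rotation. Call the new closed surface $\Sigma$.

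The limit set $K_\Sigma$ of $u_N$ in $\Sigma$ contains the boundary of each inserted disc and has no fixed point. Let $V$ be the complementary component containing $u_N$; it is also an open subset of $2N$. By (P5) applied in $\Sigma$, $u_N$ converges to an attractor $E\subset\partial\hat V$.

If $E$ is a point, Proposition 4 makes $K_\Sigma$ the limit set of a backward ray in $V$. Then (R) shows that no disc was inserted.

Whether $E$ is a point or a circle, the following holds.

$(*)$ *Connected subsets of $V$ converge to $E$ if their diameters in $2N$ tend to $0$ and they contain points tending to $E$.*

For a point this is (P3). For a circle it holds because such sets eventually cannot cross a fixed compact annulus in the corresponding end of $V$.

**Step 2: the basin $\mathcal B\subset V$ of $E$ misses $K^\sharp=\pi^{-1}K\cup\partial N$.**

If the open set $\mathcal B$ meets $\pi^{-1}K$, it meets an initial segment of a lift of $R^s$. This segment misses $K_N$, so it lies in $V$. Its forward images have diameters tending to $0$. By $(*)$, its base belongs to $\mathcal B$. It is therefore enough to exclude $\mathcal B\cap\partial N\neq\emptyset$.

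Let $V_0$ be the component of $N\setminus K_N$ containing $u_N$. If the connected set $\mathcal B$ meets $\partial N$, it contains a point $b\in V_0\cap\partial N$.

The double of $V_0$ is a complementary component of the union of $K_N$ and its mirror image, so it has finite type. Hence $V_0\cap\partial N$ has finitely many components. The one containing $b$ is periodic, say of period $q$.

The orbit of $b$ leaves every compact subset of $V$. So this component is an open arc, and $f_N^{qn}b$ tends monotonically to an endpoint $x\in K_N$. By $(*)$, the arc $[b,x)$ converges to $E$.

If $x$ is not a sink, this arc lands in $\Sigma$. That contradicts (P1) when $E$ is a point. It contradicts (P5) when $E$ is a circle, since the arc misses the tail of $u_N$.

So $x$ is a sink, $E$ is a circle, and $q=1$. Then $[b,x)$ is a forward ray converging to $E$. By (P5), it has the same limit set as $u_N$. This gives $K_N=\{x\}$, a contradiction.

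**Step 3: identifying the wall.** By $(*)$, the crosscuts of $u_N$ converge to $E$. By Step 2 and $(*)$, their endpoints eventually lie in $K_N$. These endpoints are interior points of $N$, so the crosscuts land in $\Sigma$.

Each crosscut meets $u_N$ only at bounded times. By (P5), $E$ is a point. Thus $\Sigma=2N$, and $K_N$ has no fixed point.

The proof of Lemma 3 now applies with $K^\sharp$ in place of $K$ and $K_N$ in place of $L$. Indeed, the caps and walls of the channel lift conformally and equivariantly to the component of $V\setminus K^\sharp$ containing the tail of $u_N$, and the lifted crosscuts have diameters tending to $0$.

So the lifted wall $I$ is a wall of $V$ ending at $E$. Moreover, the crosscuts of $s_N$ converge to the source $r^*$ at its other end.

Repeat Step 2 for $f_N^{-1}$ and $r^*$, using lifts of $R^u$. As $K_N$ has no fixed point, the landing arc found there contradicts (P1). So the basin of $r^*$ misses $K^\sharp$. Lemma 3 then shows that $s_N\to r^*$, and Proposition 4 gives $\lim s_N=K_N$.

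**Step 4: collars.** If a boundary circle has a fixed point, every nonempty compact invariant subset of it contains one. So $K_N$ misses all such circles, including those containing the two bases.

Attach a collar to every other boundary circle, and extend $f_N$ over it as a product. The result $M^*$ has $K_N$ in its interior and has no interior fixed point. It is therefore a channel. Its selected lift extends $F|_{\bar M\setminus\partial H}$ and commutes with $H'$. ∎

**Lemma 12.** *It is impossible that $u$ converges to a sink $\xi$ and $s$ to a source $\eta$, with $\xi,\eta\in\partial G\setminus\partial H$.*

*Proof.* Suppose this happens. The stabilizer of $\xi$ is trivial, so the translates of $\bar u$ are pairwise disjoint compact arcs.

We first show that every wall point of $u$ is in the basin of $\xi$. Forward images of an initial segment of a stable lift have hyperbolic diameters tending to $0$. So such a segment lies in the basin as soon as it meets it.

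The closed crosscuts of $u$ tend to $\xi$. Hence we can choose the trap $\lambda$ of Lemma 6 inside the basin. Then $F^n\lambda\to\xi$. Since $p\notin F^nO$, also $F^nO\to\xi$. The last assertion of Lemma 6 gives the claim.

Symmetrically, every wall point of $s$ is in the basin of $\eta$ for $F^{-1}$.

Let $w$ be the endpoint on the lifted wall $I$ of a crosscut $c$ of $u$. Choose a small disc $D$ around $w$ in both basins. Choose an initial segment $\delta$ of a stable lift, from its base $b$ to $D$. Then $\delta\cup D\cup c\cup\bar u$ contains a path $P$ from $b$ to $\xi$. Every translate of $\bar u$ other than $\bar u$ can meet $P$ only in $D$.

The point $b$ lies in an invariant open arc $Y\subset\mathbb S$ on which $F$ moves points monotonically towards $\xi$. Order $Y$ in that direction. Replacing $P,D,b$ by forward images, assume that $[b,\xi]$ lies in the neighbourhood $W$ of (L2). Then infinitely many arcs $g\bar u$ have one end $e\in(Fb,\xi)$ and the other end $e'\notin[b,\xi]$.

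If $e'\in Y$, then $e'<Fe'<e<Fe$. The distinct translates $g\bar u$ and $Fg\bar u$ would then cross. So $e'\notin Y$.

It follows that $F^ng\bar u$ separates $b$ from $\xi$ for every $n\ge0$. It therefore meets $P$, and so meets $D$. Thus $g\bar u$ meets every $F^{-n}D$. These discs tend to $\eta$, so $g\xi=\eta$. At most one $g$ has this property, a contradiction. ∎

By Lemma 12, and Lemma 11 applied to $f$ or to $f^{-1}$, **the commuting channel $M^*$ always exists**.

## 7. Proof of Theorem 1 when $\Gamma\cap K=\emptyset$

If $\Gamma$ spirals, it lies in the basin of an attractor in $\partial\hat U$. By (R), its backward limit set misses that basin. So $\Gamma$ is embedded and (ii) holds.

Suppose now that $K$ has no fixed point and $\Gamma$ does not spiral. Form the channels $M$ and $M^*$, and apply Proposition 10 to $M^*$. We obtain $\xi,\eta,\ell$ and a lifted lamination $\mathcal L^*$.

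**Periodic points.** An orbit in $\partial N$, or a periodic orbit, has lifts that stay at bounded distance from the axis of a deck transformation. Such an orbit cannot follow a leaf of $\mathcal L^*$.

Thus $K_N$ is a compact subset of $\tilde M/H'$ without periodic points. The map $\pi:K_N\to K$ is onto and finite-to-one. This proves (c).

**From $M^*$ to $M$.** The subgroup $H'$ is quasiconvex in $G$, and $\bar M$ embeds equivariantly in the compactified universal cover of $M^*$. Replace each leaf of $\mathcal L^*$ by the geodesic of $\tilde M$ with the same endpoints in $\partial H$. By stability of quasigeodesics, Proposition 10(4) holds in $\tilde M$ with a new constant.

The set $\mathcal L^*/H'$ projects to a compact minimal set $\mu$ of the geodesic flow of $M$. It is not a closed geodesic: the stabilizer of $\xi$ in $G$ lies in $H$ and meets $H'$ trivially, so it is trivial.

The $G$-translates of the arc $\bar u$ are disjoint. By Proposition 10(1), the geodesics of $\mu$ therefore do not cross.

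Suppose $\mu$ contained a geodesic with both orientations. By minimality, the reverse of $\ell$ would belong to $g\mathcal L^*$ for some $g\in G$. Both $F$ and $gFg^{-1}$ would fix $\xi$. They would then be equal, so $g\in H$.

Proposition 10(1) would then give $h\in H$ with $hp\in\Omega^+$ and $h\xi\in\Omega^-$. An orbit in the invariant curve $hu$ would contradict Proposition 10(2). Hence $\mu$ is an irrational lamination of $M$.

**From $M$ to $S$.** Choose an invariant probability measure for the flow along $\mathcal L^*/H'$. It induces a transverse measure on $\mu$ with full support and no atoms. Let $\theta\in H_1(S;\mathbb R)$ be its asymptotic cycle. This class lies in the span of the classes of elements of $H'$.

In $\tilde M/H'$, close a long leaf segment by a short transversal $\beta$ whose interior meets the lamination. This gives a loop representing some $h\in H'$. In $M$, the leaves cross this loop only along $\beta$, and always in the same direction.

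Thus $|\theta\cdot[h]|$ is the transverse measure of $\beta$. It is positive and can be made arbitrarily small. Consequently $S$ has positive genus, and $\theta$ is not a multiple of an integral class. Moreover, $[h']\cdot[h]\ne0$ for some $h'\in H'$. This proves (d).

Fix one such loop. By minimality, its algebraic intersection number with leaf segments grows linearly in their length, uniformly and with constant sign. So the leaves of $\mu$ lift to uniform quasigeodesics in $\tilde S$.

*If $S$ is hyperbolic,* straighten these quasigeodesics. We obtain a compact minimal set of noncrossing oriented geodesics. The sign of the intersection with $h$ prevents any geodesic from occurring with both orientations. The set is not a closed geodesic, since $\theta$ is not a multiple of an integral class. It is therefore an irrational lamination.

*If $S$ is a torus,* a primitive of the lifted transverse measure is constant on each lifted leaf. It differs by a bounded function from the linear form dual to $\theta$. So the lifted leaves stay at uniformly bounded distance from lines of irrational direction $\theta$, and they are coherently oriented.

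In both cases the equivariant, coarsely Lipschitz map $\tilde M\to\tilde S$ carries the estimates of Proposition 10(4) to (a) and (b). ∎

## 8. Lines that accumulate on themselves

We open $\Gamma$ into a strip, as in Denjoy's construction. We use the familiar device of realizing the blow-up as an inverse limit.

For a compact interval $Q\subset\mathbb R$, slit $S$ along the arc $\gamma(Q)$. Sew in the disc obtained from $Q\times[-1,1]$ by collapsing each vertical side to a point. By Schoenflies, the resulting surface $S_Q$ is homeomorphic to $S$.

For $Q\subset Q'$, collapsing the additional vertical segments gives a map $S_{Q'}\to S_Q$. Its fibres are points and arcs, so it is a uniform limit of homeomorphisms [Yo]. By Brown's theorem [Br], an inverse sequence of such maps has limit homeomorphic to $S$. So $S'=\varprojlim S_Q$ is homeomorphic to $S$.

The compatible homeomorphisms $S_Q\to S_{Q+1}$ induced by $f$ define a homeomorphism $f'$ of $S'$. The projection $\psi:S'\to S$ has the following properties.

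- It satisfies $\psi f'=f\psi$ and is a uniform limit of homeomorphisms.
- It is injective over $S\setminus\Gamma$.
- The set $\psi^{-1}\Gamma$ is a continuous injective image of $\mathbb R\times[-1,1]$, on which $f'(t,y)=(t+1,y)$.
- The segments $\{t\}\times[-1,1]$ have diameters tending to $0$ as $|t|\to\infty$, by the definition of the inverse limit topology.

Let $\Gamma'=\mathbb R\times\{0\}$ and $K'=\omega(\Gamma')$. By invariance of domain, the open strip is embedded as an open set. So $\Gamma'\cap K'=\emptyset$. Also $\psi(K')=K$.

Suppose that $K$ has no fixed point. Then $K'$ has none, and by Section 7 the line $\Gamma'$ satisfies (ii) or (iii).

**Suppose $\Gamma'$ satisfies (iii).** Identify $S'$ with $S$ so that $\psi$ is homotopic to the identity. A lift of $\psi$ at bounded distance from the identity transfers (a), (b) and (d) to $\Gamma$. A periodic point in $K$ would lie off $\Gamma$, and its unique preimage would be a periodic point of $K'$. So (c) transfers as well.

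**Suppose $\Gamma'$ spirals** to a boundary circle $E$ of $\hat U'$. If the closed strip met $K'$, then by invariance some vertical segment with arbitrarily large $t$ would meet $K'$. By (P3), a subsegment starting on $\Gamma'$ would land on $E$. It meets $\Gamma'$ only once, contrary to (P5).

So the closed strip misses $K'$. Hence $K'=\psi^{-1}K$ and $\Gamma\cap K=\emptyset$. Moreover, $U'=\psi^{-1}U$, where $U$ is the component of $S\setminus K$ containing $\Gamma$.

The map $U'\to U$ is proper with connected fibres, so it induces a bijection on ends. Since $E$ is an attractor, the corresponding end of $U'$ has a neighbourhood containing no full backward orbit. The same is then true of the end of $U$ to which $\Gamma$ tends.

The prime end circle of this end therefore contains no source, and by (P4) it contains no fixed point. By (P5), $\Gamma$ spirals, and it is embedded as in Section 7. This completes the proof of Theorem 1. ∎

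## References

[BCL] J. P. Boroński, J. Činč, X.-C. Liu, *Prime ends dynamics in parametrised families of rotational attractors*, arXiv:1906.04640.

[Br] M. Brown, *Some applications of an approximation theorem for inverse limits*, Proc. Amer. Math. Soc. 11 (1960).

[CB] A. Casson, S. Bleiler, *Automorphisms of Surfaces after Nielsen and Thurston*, Cambridge University Press, 1988.

[CL] M. L. Cartwright, J. E. Littlewood, *Some fixed point theorems*, Ann. of Math. 54 (1951).

[Fr] J. Franks, *Generalizations of the Poincaré–Birkhoff theorem*, Ann. of Math. 128 (1988).

[Ge] S. Gersten, *Fixed points of automorphisms of free groups*, Adv. Math. 64 (1987).

[GGL] A. García-Sassi, P.-A. Guihéneuf, P. Lessa, *Geodesic tracking and the shape of ergodic rotation sets*, arXiv:2312.06249.

[GJLL] D. Gaboriau, A. Jaeger, G. Levitt, M. Lustig, *An index for counting fixed points of automorphisms of free groups*, Duke Math. J. 93 (1998).

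[GT] P.-A. Guihéneuf, F. A. Tal, *Bounded deviations in higher genus II: minimal laminations*, arXiv:2511.14226.

[KP] A. Koropecki, A. Passeggi, *A Poincaré–Bendixson theorem for translation lines and applications to prime ends*, Comment. Math. Helv. 94 (2019). Section numbers refer to arXiv:1701.04644.

[Ma] J. Mather, *Topological proofs of some purely topological consequences of Carathéodory's theory of prime ends*, in *Selected Studies*, North-Holland, 1982.

[MN] S. Matsumoto, H. Nakayama, *Continua as minimal sets of homeomorphisms of $S^2$*, arXiv:1005.0360.

[Mu] J. Munkres, *Obstructions to the smoothing of piecewise-differentiable homeomorphisms*, Ann. of Math. 72 (1960).

[OC] F. Oliveira, G. Contreras, *No elliptic points from fixed prime ends*, arXiv:2205.14768.

[Yo] J. W. T. Youngs, *Homeomorphic approximations to monotone mappings*, Duke Math. J. 15 (1948).
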